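\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem*{DL}{Theorem (DeVille--Lerman)}
\newtheorem*{main}{Main Theorem}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{empt}[equation]{}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Vc}{\mathbb{V}_{\mathrm{cpt}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title{Synchrony and \'etale maps of networks: a sharp converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

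\begin{abstract}
DeVille and Lerman showed that an \'etale map of colored graphs intertwines the modular vector fields on the corresponding products of manifolds. We prove a sharp converse. Fix $N+1$ instants of time and a Morse function on the phase spaces of the nodes. For generic modules, two nodes of a network with an $N$-dimensional phase space give the same readings at these instants if and only if an \'etale map forces them to be synchronous. The number $N+1$ is optimal. It follows that $2N+1$ scalar readings at one node determine the network upstream of it, together with its state, up to \'etale maps. If the readings are replaced by derivatives at a single instant, finitely many still suffice, but their number has to grow exponentially with $N$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
This paper turns the main theorem of DeVille and Lerman \cite{DL1} into an equivalence. In their framework a network is a colored directed graph $\Gamma$. Each node $a$ carries a manifold $M_a$, and the phase space is $\PP\Gamma=\prod_a M_a$. The dynamics is specified by a list $w$ of control systems, or modules, one for each type of input tree. The same list defines a vector field $X^w_\Gamma$ on every network built from these trees. A map of networks is \emph{\'etale} (a fibration in the sense of \cite{BV}) if it restricts to a bijection on the edges entering each node.

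\begin{DL}[{\cite[\S4.5]{DL1}, \cite[\S4.3]{DL2}}]
If $\varphi\colon\Gamma\to\Gamma'$ is \'etale, then for every $w$ the map $\PP\varphi\colon\PP\Gamma'\to\PP\Gamma$, $\PP\varphi(y)_a=y_{\varphi(a)}$, intertwines $X^w_{\Gamma'}$ and $X^w_\Gamma$.
\end{DL}

Thus \'etale maps force nodes to behave identically. We ask whether anything else does, and how much has to be measured in order to tell.

Here is an example. Take a smooth function $f$ on $S^1\times S^1$ and two rings of phase oscillators,
\begin{gather*}
\dot x_1=f(x_3,x_1),\quad \dot x_2=f(x_1,x_2),\quad \dot x_3=f(x_2,x_3),\\
\dot y_1=f(y_2,y_1),\quad \dot y_2=f(y_1,y_2).
\end{gather*}
Both rings have \'etale maps onto a single loop, so if all five phases agree once, they agree forever. Now suppose that we record only $\cos x_1$ and $\cos y_1$, only at $t=1,\dots,6$, and that the two records coincide. We will see that for generic $f$ this forces all five phases to be equal at all times. With five readings instead of six, the conclusion fails for an open set of functions $f$.

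To state the general result, call a smooth map $h$ a \emph{$k$-dimensional observable} ($k\ge1$) if it goes from a union of phase spaces of nodes to a $k$-dimensional manifold and has at most countably many critical points. Identity maps, submersions and Morse functions are examples. A node $a$ is \emph{observed} if $h$ is defined on $M_a$. A \emph{generic} set of modules is both residual and prevalent (q.v.\ \ref{def:generic}).

\begin{main}
Fix times $t_1<\dots<t_m$ and a $k$-dimensional observable $h$. For generic $w$ the following holds. Let $\Gamma$ be any network with
\[
\dim\PP\Gamma<mk,
\]
let $a,b$ be observed nodes, and let $x$ be any solution of $X^w_\Gamma$ defined on $[t_1,t_m]$. Then the following are equivalent:
\begin{enumerate}
\item $h(x_a(t_i))=h(x_b(t_i))$ for $i=1,\dots,m$;
\item there are an \'etale map $\varphi\colon\Gamma\to B$ with $\varphi(a)=\varphi(b)$ and a solution $u$ of $X^w_B$ such that $x=\PP\varphi\circ u$.
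\end{enumerate}
\end{main}

The new implication is (1)$\Rightarrow$(2). Nothing is assumed about connectivity, loops, multiple edges, compactness or hyperbolicity. The times and the observable are prescribed, and only the modules are perturbed. Nodes that do not influence $a$ or $b$ can be discarded. Once that is done the inequality is optimal: for a Morse function on a closed manifold it is the exact threshold for \emph{every} network (Proposition~\ref{prop:sharp}).

Applied to a disjoint union, the Main Theorem says that $2N+1$ scalar readings at one node identify a network of dimension at most $N$ upstream of that node, and its state, up to \'etale maps (Corollary~\ref{cor:takens}). It also tells us which maps of dynamical systems arise from \'etale maps (Theorem~\ref{thm:maps}). Behind it is a transversality theorem: samples of a solution that are not identified by \'etale maps are in general position (Theorem~\ref{thm:gp}).

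One might expect that $N+1$ readings could be traded for $N+1$ derivatives at one instant. This is false. There are networks in which, for every $w$, two nodes that no \'etale map identifies have contact of order at least $2^{N/5}$. We show that contact of order $(2N)^{4N}$ does imply synchrony for generic $w$ (Theorem~\ref{thm:jets}). We have not been able to close the gap between these two bounds.

Several converses were known before. A polydiagonal that is invariant under \emph{all} admissible vector fields is balanced \cite{GST}, hence comes from an \'etale map \cite{NRS}. For a single vector field the question is tied to the rigidity conjectures for periodic orbits; see \cite{GRW,St}. Joly \cite{Jo} proved that in a generic network without repeated modules a trajectory is determined by its restriction to one node downstream of all others, over an interval of time. The closest result is that of Joly and Percie du Sert \cite{JP}: for generic coupled cell systems, with repeated modules allowed, the synchrony patterns of all solutions are balanced. Proposition~\ref{prop:interval} below is a version of their theorem for manifolds. It is our starting point and we do not claim it as new. These generic results assume agreement over a whole interval of time. To our knowledge no converse from finitely many measurements was known.

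The count $2N+1$ is that of Aeyels \cite{Ae} and Takens \cite{Ta}. Their theorems use a generic function of the entire state. They do not apply here, because $h$ is fixed and sees one node, and a change in one module affects every node that uses it. We prove the analogue of injectivity of the delay map and make no claim about its derivative.

\subsection{Structure of paper}
Section~\ref{sec:setup} fixes the language and records the form of Sard's theorem that we need. Section~\ref{sec:interval} treats synchrony on an interval. Section~\ref{sec:gp} proves the transversality theorem and rules out orbits with a prescribed period. Section~\ref{sec:converse} contains the proof of the Main Theorem, its optimality, and its consequences for maps. Section~\ref{sec:jets} deals with derivatives.

\section{Networks, \'etale maps and related nodes}\label{sec:setup}

\subsection{Virtual vector fields}
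We work in the setting of \cite[\S4]{DL1}. Fix a countable graph $C$ of colors and, for each of its nodes, a second countable manifold of constant positive dimension. These manifolds are regarded as disjoint. A \emph{network} is a finite graph $\Gamma$ over $C$, with set of nodes $\Gamma_0$, and maps of networks preserve colors. There are countably many networks up to isomorphism. Points of $\PP\Gamma$ are called \emph{states}.

The \emph{input tree} $I(a)$ has root $a$ and one leaf for each edge ending at $a$. A node $c$ is \emph{upstream} of $a$ if there is a directed path, possibly of length zero, from $c$ to $a$. A set of nodes that contains everything upstream of its members spans a subnetwork whose inclusion is \'etale.

Fix a set $\cT$ of pairwise non-isomorphic input trees, and consider only networks whose input trees occur in $\cT$. For $\tau\in\cT$ let $Q_\tau$ be the product of the phase spaces of the root and the leaves, and let $Q=\bigsqcup_\tau Q_\tau$. Two points of $Q$ are \emph{equivalent}, $q\simeq q'$, if they lie in the same orbit of one of the finite groups $\Aut(\tau)$. A \emph{virtual vector field} $w$ assigns smoothly to each $q\in Q$ a tangent vector at the root component of $q$, in such a way that $w(q)=w(q')$ whenever $q\simeq q'$. Let $\V$ be the space of virtual vector fields and $\Vc$ the subspace of those with compact support. If $\cT$ lists the input trees of one network $\Gamma$, then $\V$ is the space $\V_{\mathsf{Man}}(\Gamma)$ of \cite{DL1}.

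Identifying $I(a)$ with a member of $\cT$ gives a map $z_a\colon\PP\Gamma\to Q$, which lists the values of $a$ and of its inputs. The vector field on the network is
\[
X^w_\Gamma(x)_a=w(z_a(x)).
\]
A module may thus depend on the state of its own node. Without this the converse is false \cite{Jo}.

\begin{empt}\label{bump}
Let $q\in Q$. By using a cutoff function and summing over the orbit, we can extend any germ at $q$ of a control system that is invariant under the stabilizer of $q$ to an element of $\Vc$ supported as close to the orbit as we like. In particular the values, or the invariant jets, of an element of $\Vc$ can be prescribed independently at finitely many inequivalent points.
\end{empt}

\subsection{Related nodes}
\begin{definition}
A \emph{bisimulation} between states $x\in\PP\Gamma$ and $y\in\PP\Gamma'$ is a relation $R\subset\Gamma_0\times\Gamma'_0$ with the following property. If $aRb$, then $x_a=y_b$ and there is an isomorphism $I(a)\to I(b)$ under which corresponding edges have $R$-related sources. The \emph{pointed states} $(a,x)$ and $(b,y)$ are \emph{related}, written $(a,x)\approx(b,y)$, if $aRb$ for some bisimulation $R$. A state is \emph{reduced} if no two distinct nodes are related in it.
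\end{definition}

Identities, inverses, composites and unions of bisimulations are bisimulations. Hence $\approx$ is an equivalence relation, and is itself a bisimulation. It does not involve $w$. Note that $(a,x)\approx(b,y)$ implies $z_a(x)\simeq z_b(y)$.

\begin{lemma}\label{lem:related}\mbox{}
\begin{enumerate}
\item If $\varphi\colon\Gamma\to\Gamma'$ is \'etale, then $(a,\PP\varphi(y))\approx(\varphi(a),y)$.
\item For every $x\in\PP\Gamma$ there are a surjective \'etale map $\pi\colon\Gamma\to B$ and a reduced state $u$ with $x=\PP\pi(u)$. The solution through $x$ is the image under $\PP\pi$ of the solution through $u$.
\item If $x(t),y(t)$ are solutions on a common interval and $(a,x(t))\approx(b,y(t))$ for one $t$, then this holds for all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the graph of $\varphi$ is a bisimulation.

For (2), take the classes of related nodes as the nodes of $B$ and choose a representative of each. The edges entering a class are the edges entering its representative, with their sources replaced by classes. The isomorphisms of input trees provided by $\approx$ define $\pi$ on edges. The induced state $u$ is reduced by (1). The map $\PP\pi$ is a closed embedding, and $X^w_\Gamma$ is tangent to its image by the theorem of DeVille and Lerman. So a solution that meets the image stays in it.

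For (3), apply (2) and then (1) to the disjoint union of the two networks.
\end{proof}

By this lemma, condition (2) of the Main Theorem says exactly that $a$ and $b$ are related in $x(t)$ for one, and hence every, $t$.

\begin{empt}\label{flow}
Call a pointed state $(a,x)$ \emph{minimal} if $x$ is reduced and every node is upstream of $a$. Every class $\kappa$ of pointed states has a minimal representative: restrict to the nodes upstream of $a$ and apply Lemma~\ref{lem:related}(2). Two related minimal pointed states differ by an isomorphism of networks. Indeed, following paths backwards shows that each node of one is related to a node of the other. That node is unique, so $\approx$ is a bijection on nodes, and the isomorphisms of input trees extend it to edges.

Given $w$, define $\kappa\cdot t$ by flowing a minimal representative for time $t$, whenever this is possible. Minimality is preserved, so this is a local flow on the set of classes. For any solution $x$ on any network, the class of $(a,x(t))$ is $\kappa\cdot t$, where $\kappa$ is the class of $(a,x(0))$.

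We say that $a$ \emph{rests} in the state $x$ if $w(z_c(x))=0$ for all $c$ upstream of $a$. Otherwise $a$ \emph{moves}. This depends only on the class of $(a,x)$ and does not change along a solution.
\end{empt}

\subsection{Generic properties}
Give $\V$ the compact-open $C^\infty$ topology, which makes it a separable Fr\'echet space.

\begin{definition}\label{def:generic}
A closed set $A\subset\V$ is \emph{thin} if there is a finite dimensional subspace $E\subset\Vc$ such that $A$ meets every translate of $E$ in a set of Lebesgue measure zero. A subset of $\V$ is \emph{generic} if its complement is covered by countably many thin sets.
\end{definition}

A countable intersection of generic sets is generic. A thin set is nowhere dense in both the compact-open and the Whitney topology. So a generic set is residual in both, and it is prevalent in the sense of \cite{HSY}.

Let $\Sigma,Z$ be manifolds, $\Lambda\subset Z$ a submanifold, and $F$ a map from an open subset of $\V\times\Sigma$ to $Z$. Assume that $F$ is smooth along every finite dimensional affine subspace of $\V$ times $\Sigma$, and that $F$ and these derivatives are continuous in $(w,y)$. This holds for all the maps below, which are built from flows and jets. Call a point $(w,y)\in F^{-1}(\Lambda)$ \emph{flexible} if the derivative of $F$ there, restricted to $\Vc\times T_y\Sigma$, is transverse to $\Lambda$.

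\begin{lemma}\label{lem:sard}
For generic $w$, the map $F(w,\cdot)$ is transverse to $\Lambda$ at every $y$ such that $(w,y)$ is flexible. If $\operatorname{codim}\Lambda>\dim\Sigma$, there is no such $y$.
\end{lemma}
\begin{proof}
Near the image of a flexible point, write $\Lambda=\{f=0\}$ with $f$ a submersion. Choose a finite dimensional $E\subset\Vc$ such that the derivative of $f\circ F$ is onto on $E\times T\Sigma$ throughout an open neighborhood of the point. Inside it choose a neighborhood $\mathcal B\times D$ with $\mathcal B$ closed and $D$ compact. Let $A$ be the set of $w\in\mathcal B$ for which $f\circ F(w,\cdot)$ has a zero in $D$ at which it is not a submersion. Then $A$ is closed. By the parametric transversality theorem it meets each translate of $E$ in a null set. Since $\V\times\Sigma$ is second countable, countably many such neighborhoods cover the flexible points.
\end{proof}

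\begin{lemma}\label{lem:equil}
Let $\Sigma\subset\PP\Gamma$ be a submanifold and $S$ a set of nodes with $\sum_{c\in S}\dim M_c>\dim\Sigma$. For generic $w$ there is no $y\in\Sigma$ such that the points $z_c(y)$, $c\in S$, are pairwise inequivalent zeros of $w$.
\end{lemma}
\begin{proof}
Take $F(w,y)=(w(z_c(y)))_{c\in S}$ and let $\Lambda$ be the product of the zero sections. Such a $y$ would give a flexible point by \ref{bump}.
\end{proof}

\section{Synchrony on an interval of time}\label{sec:interval}

In this section we prove the form of the results of \cite{Jo,JP} that is needed later. The auxiliary vector field in the proof is a variant of Stewart's quasi-quotient \cite{St}.

\subsection{Defects}
The \emph{pattern} of a state $x$ is the partition $P$ of the nodes according to the value $x_a$. Let $\Delta_P$ be the manifold of states that are constant on the classes of $P$. Whether $z_a(x)\simeq z_b(x)$ depends only on the pattern. The pattern is a bisimulation exactly when $z_a(x)\simeq z_b(x)$ for all $a,b$ in a common class. The pattern of a solution is constant near any time at which the number of classes is maximal. So every interval has a subinterval on which the pattern is constant.

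\begin{definition}
Let $x$ be a solution with constant pattern $P$ on an open interval. It has a \emph{defect} at the node $b$ if $z_b(x(t))$ is not constant and either
\begin{itemize}
\item[($\alpha$)] $x_b(t)$ is constant, or
\item[($\beta$)] some node $a$ in the class of $b$ has $z_a(x(t))\not\simeq z_b(x(t))$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:nodefect}
If $x$ has no defect, then every node with constant value rests. If in addition any two resting nodes in a common class are related, then $P$ is a bisimulation.
\end{lemma}
\begin{proof}
If $x_b$ is constant, so is $z_b(x)$. By induction all nodes upstream of $b$ are constant, so $b$ rests. Now let $a,b$ lie in one class. If $x_b$ is not constant, then $z_a(x)\simeq z_b(x)$ because there is no defect. If it is constant, then $a$ and $b$ rest, hence are related, and again $z_a(x)\simeq z_b(x)$.
\end{proof}

\begin{empt}\label{aux}
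Suppose that $x$ has a defect at $b$. Let $\cR$ consist of one node from each class other than that of $b$, together with $a$ in case ($\beta$). Define a vector field $Y^w$ on $\Delta_P$ as follows. Its component on the class of $r\in\cR$ is $w(z_r(y))$. In case ($\alpha$) its component on the class of $b$ is zero. Then $x$ is an integral curve of $Y^w$, and for all $t$
\begin{equation}\label{eq:defect}
w(z_b(x(t)))=Y^w(x(t))_b,\qquad z_b(x(t))\not\simeq z_r(x(t))\quad(r\in\cR).
\end{equation}
The second statement holds for $r$ outside the class of $b$ because the root components differ.
\end{empt}

\begin{lemma}\label{lem:defect}
For generic $w$, no solution on any network has a defect.
\end{lemma}
\begin{proof}
Suppose that $x$ has a defect at $b$, and put $N=\dim\PP\Gamma$. Near a time at which $z_b\circ x$ has nonzero derivative, choose a compact interval $I$ on which $z_b\circ x$ is injective and
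\[
z_b(x(s))\not\simeq z_r(x(t))\qquad\text{for all } s,t\in I,\ r\in\cR.
\]
Equivalence classes in $Q$ are finite. So there are $s_0<\dots<s_N$ in $I$, with rational differences, such that the points $z_b(x(s_i))$ are pairwise inequivalent. For $v\in\V$ and $y\in\Delta_P$, let $y(t)$ be the integral curve of $Y^v$ with $y(s_0)=y$, and put
\[
F(v,y)=\bigl(v(z_b(y(s_i)))-Y^v(y(s_i))_b\bigr)_{i=0}^N\in(TM_b)^{N+1}.
\]
By \eqref{eq:defect}, $F(w,x(s_0))$ lies in the zero section, whose codimension exceeds $\dim\Delta_P$.

Let $g\in\Vc$ vanish on the compact sets $z_r(x(I))$, $r\in\cR$. Then $x|_I$ is also an integral curve of $Y^{w+g}$. Hence $F(w+g,x(s_0))=(g(z_b(x(s_i))))_i$, and these vectors are arbitrary by \ref{bump}. Thus $(w,x(s_0))$ is flexible. Only countably many maps $F$ arise in this way, so Lemma~\ref{lem:sard} finishes the proof.
\end{proof}

\subsection{The interval theorem}
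\begin{proposition}\label{prop:interval}
There is a generic set $\cG_0\subset\V$ such that, for $w\in\cG_0$ and every solution on every network:
\begin{enumerate}
\item resting nodes with the same value are related;
\item a node whose value is constant on an open interval rests;
\item two nodes whose values agree on an open interval are related.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), restrict to the subnetwork of resting nodes and let $P$ be the pattern of its state $y$. If $P$ is not a bisimulation, there are $a,b$ in one class with $z_a(y)\not\simeq z_b(y)$. Let $S$ consist of $a$, $b$ and one node from every other class. Lemma~\ref{lem:equil} with $\Sigma=\Delta_P$ excludes this for generic $w$.

For (2) and (3), pass to a subinterval on which the pattern is constant and apply Lemmas~\ref{lem:defect} and~\ref{lem:nodefect}.
\end{proof}

\section{Unrelated samples are in general position}\label{sec:gp}

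Throughout this section $w\in\cG_0$ and $x$ is a solution of $X^w_\Gamma$ on an open interval $J$. We abbreviate $z_c(x(t))$ to $z_c(t)$. We write $(c,t)$ for the pointed state $(c,x(t))$ and call it a \emph{sample}. A perturbation of $w$ near $z_c(t)$ is felt by every sample $(c',t')$ with $z_{c'}(t')\simeq z_c(t)$. We call such a sample a \emph{match} for $(c,t)$. Related samples always match, and we begin by showing that at most times there are no other matches.

\subsection{Matches}
\begin{lemma}\label{lem:regular}
Let $c$ be a moving node and $I\subset J$ a compact interval. Call $t\in I$ \emph{regular} if $(c,t)$ has finitely many matches in $\Gamma_0\times I$ and is related to all of them. Then every open subinterval of $I$ contains an open interval of regular times.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:interval}(2) the subinterval contains a time $t_0$ with $\dot x_c(t_0)\ne0$. A match $(c',t')$ for $(c,t_0)$ has $x_{c'}(t')=x_c(t_0)$ and $\dot x_{c'}(t')=\dot x_c(t_0)$. So the matches are isolated. They form a closed set, hence a finite one, say $\{(c_j,s_j)\}$.

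Choose a function $\ell$ on $M_c$ with $d\ell(\dot x_c(t_0))\neq0$. Near $t_0$ the equations $\ell(x_{c_j}(\phi_j(t)))=\ell(x_c(t))$ define smooth functions $\phi_j$ with $\phi_j(t_0)=s_j$. By compactness there is an open interval $J_0\ni t_0$, on which $\dot x_c\ne0$, such that for $t\in J_0$ every match for $(c,t)$ in $\Gamma_0\times I$ has the form $(c_j,\phi_j(t))$. Let $A_j$ be the closed subset of $J_0$ on which $(c_j,\phi_j(t))$ is a match.

The boundaries of the $A_j$ are closed and nowhere dense, so it suffices to show that any $t\in J_0$ outside them is regular. If such a $t$ lies in $A_j$, then for all $s$ near $t$
\[
x_{c_j}(\phi_j(s))=x_c(s),\qquad \dot x_{c_j}(\phi_j(s))=\dot x_c(s)\neq0 .
\]
Differentiating the first equation gives $\phi_j'=1$, so $\phi_j(s)=s+\theta$ near $t$. Now apply Proposition~\ref{prop:interval}(3) to the solution $(x(s),x(s+\theta))$ on $\Gamma\sqcup\Gamma$. It gives $(c_j,\phi_j(t))\approx(c,t)$.
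\end{proof}

The device of doubling the network in the last step comes from \cite{GRW}. Let $\V_0\subset\Vc$ be the space of those $g$ that vanish at the points $z_c(t)$ with $c$ resting.

\begin{lemma}\label{lem:adjoint}
For each moving node $c$ let $p_c(t)\in T^*_{x_c(t)}M_c$ be piecewise continuous, with compact support in $J$. Suppose that
\begin{equation}\label{eq:annihilate}
\sum_{c\ \mathrm{moving}}\int_J\langle p_c(t),g(z_c(t))\rangle\,dt=0\qquad\text{for all }g\in\V_0 .
\end{equation}
Then for every moving node $c$, every $t\in J$ and either choice of one-sided limit,
\[
\sum_{(c',t')\approx(c,t)}p_{c'}(t'\pm)=0 .
\]
The sum has finitely many nonzero terms.
\end{lemma}
\begin{proof}
Let $I_0\subset J$ be a compact interval containing $t$ and the supports. Choose $\rho>0$ so that the closed $2\rho$-neighborhood $I$ of $I_0$ lies in $J$.

First let $s\in I$ be regular for $c$, with matches $(c_j,s_j)$, and suppose that each $p_{c_j}$ is continuous at $s_j$. By Lemma~\ref{lem:related}(3), $z_{c_j}(s_j+\sigma)\simeq z_c(s+\sigma)$ for small $\sigma$. Put $\bar p(\sigma)=\sum_jp_{c_j}(s_j+\sigma)$. We claim that $\bar p(0)=0$.

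If not, choose a vector field $V$ on $M_c$ and $\varepsilon>0$ such that $\langle\bar p(\sigma),V\rangle>0$ for $|\sigma|<\varepsilon$ and the sets $\{c_j\}\times(s_j-\varepsilon,s_j+\varepsilon)$ are disjoint. Choose an invariant bump function $\chi\geq0$ on $Q$ with $\chi(z_c(s))>0$. By compactness its support can be taken so small that $\chi(z_{c'}(t'))=0$ for every $(c',t')\in\Gamma_0\times I$ outside these sets. Then $g=\chi V$ belongs to $\V_0$, and the left side of \eqref{eq:annihilate} equals
\[
\int_{-\varepsilon}^{\varepsilon}\chi(z_c(s+\sigma))\,\langle\bar p(\sigma),V\rangle\,d\sigma>0 .
\]
This contradiction proves the claim.

Now let $\mathcal K$ be the set of samples related to $(c,t)$ whose time is within $\rho$ of $I_0$. For $|\sigma|<\rho$, shifting $\mathcal K$ by $\sigma$ gives samples in $\Gamma_0\times I$ related to $(c,t+\sigma)$, including all those with time in $I_0$. Taking $t+\sigma$ regular shows that $\mathcal K$ is finite. The claim and Lemma~\ref{lem:regular} then give $\sum_{\mathcal K}p_{c'}(t'+\sigma)=0$ for a dense set of $\sigma$. Let $\sigma$ tend to $0$ from either side.
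\end{proof}

\subsection{The transversality theorem}
Let $\Phi(t,s)\colon T_{x(s)}\PP\Gamma\to T_{x(t)}\PP\Gamma$ be the linearized flow. The variation $\xi$ of the solution caused by a variation $g$ of $w$ and a variation of the initial state satisfies
\begin{equation}\label{eq:var}
\xi(t)=\Phi(t,s)\xi(s)+\int_s^t\Phi(t,s')X^g_\Gamma(x(s'))\,ds' .
\end{equation}
The value of $\xi$ at any one time may be chosen freely. The resting nodes form a subnetwork. So if $g\in\V_0$ and the resting components of $\xi$ vanish at one time, they vanish at all times.

\begin{theorem}\label{thm:gp}
Fix a network $\Gamma$, nodes $c_1,\dots,c_m$, times $t_1,\dots,t_m$ and a submanifold $\Lambda\subset\prod_iM_{c_i}$. For generic $w$, the sampling map
\[
x(0)\longmapsto\bigl(x_{c_1}(t_1),\dots,x_{c_m}(t_m)\bigr)
\]
is transverse to $\Lambda$ at every point of its domain at which the samples $(c_i,t_i)$ are pairwise unrelated.
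\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sard} it suffices to show that, for $w\in\cG_0$ and pairwise unrelated samples, the vectors $\xi_{c_i}(t_i)$ can be prescribed arbitrarily.

We start with the resting nodes. Let $y$ be the equilibrium of their subnetwork, $P$ its pattern, and $A$ the linearization of the vector field at $y$. By Proposition~\ref{prop:interval}(1), $P$ is the partition into classes of related nodes. Hence $\Delta_P$ is invariant and $A$ preserves $T_y\Delta_P$. Nodes in different classes have inequivalent $z_c(y)$, so $X^g(y)$ can be any vector in $T_y\Delta_P$. Given $v\in T_y\Delta_P$, choose $g$ with $X^g(y)=-Av$. Then the constant $v$ solves the variational equation on the resting nodes. The resting samples lie in distinct classes of $P$, so their variations can be prescribed.

It remains to prescribe the variations of the moving samples while keeping the resting components of $\xi$ zero. If this is impossible, there are covectors $\eta_i$, indexed by the moving samples and not all zero, such that $\sum_i\langle\eta_i,\xi_{c_i}(t_i)\rangle=0$ for all such variations. Regard $\eta_i$ as a covector on $\PP\Gamma$ and put
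\[
p(t)=\sum_{i:\,t_i>t}\Phi(t_i,t)^*\eta_i .
\]
For $s\in J$ smaller than all the $t_i$, equation \eqref{eq:var} gives
\[
0=\langle p(s),\xi(s)\rangle+\int_s^{\max t_i}\langle p(t),X^g_\Gamma(x(t))\rangle\,dt
\]
whenever $g\in\V_0$ and $\xi(s)$ has no resting components. Taking $g=0$ shows that the moving components of $p(s)$ vanish, so these components have compact support in $J$. Taking $\xi(s)=0$ gives \eqref{eq:annihilate}.

By Lemma~\ref{lem:adjoint}, the jumps of $p$ over the samples related to $(c_i,t_i)$ add up to zero. But $p$ jumps only at the given samples, by $-\eta_j$ at $(c_j,t_j)$, and these are pairwise unrelated. So every $\eta_i$ is zero, a contradiction.
\end{proof}

\subsection{Prescribed periods}
As in Takens' theorem, we must avoid orbits whose period resonates with the sampling times. This can be done without knowing that periodic orbits are generically hyperbolic.

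\begin{proposition}\label{prop:period}
Fix $\theta>0$. For generic $w$, no moving class $\kappa$ satisfies $\kappa\cdot\theta=\kappa$.
\end{proposition}
\begin{proof}
Suppose that $w\in\cG_0$ has such a class, and let $x$ be the solution through a minimal representative. By \ref{flow}, $x(\theta)$ is the image of $x(0)$ under an automorphism of the network. So $x$ extends to a periodic solution whose period divides a multiple of $\theta$. Choose a moving node with the smallest number of upstream nodes, and let $\Gamma$ be the subnetwork upstream of it. On $\Gamma$, every moving node has all nodes upstream of it, and $x(t)$ is reduced. Thus all moving samples are minimal pointed states.

The set $\Theta=\{s\mid x(s)\in\Aut(\Gamma)\cdot x(0)\}$ is a subgroup of $\R$. It is discrete because $\Aut(\Gamma)$ is finite and $\dot x(0)\neq0$. It contains a positive multiple of $\theta$, so $\Theta=\theta_0\mathbb Z$ with $\theta_0$ a positive rational multiple of $\theta$. By \ref{flow}, if two moving samples $(c,t)$ and $(c',t')$ are related, then $t'-t\in\Theta$. If $t'=t$, then $c'=c$.

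Choose $\sigma\in\Aut(\Gamma)$ with $x(\theta_0)=\PP\sigma(x(0))$. For $v\in\V$ and $y\in\PP\Gamma$, let $y(t)$ be the solution of $X^v_\Gamma$ through $y$, and consider the equations
\begin{equation}\label{eq:period}
y(\theta_0)_c=\PP\sigma(y)_c\quad(c\text{ moving in }x),\qquad v(z_c(y))=0\quad(c\text{ resting in }x).
\end{equation}
They have the form $F(v,y)\in\Lambda$ with $\operatorname{codim}\Lambda=\dim\PP\Gamma$. We claim that $(w,x(0))$ is flexible.

The resting nodes have distinct values, by Proposition~\ref{prop:interval}(1). So the second group of equations can be varied arbitrarily. Variations $g\in\V_0$ with $\xi(0)=0$ leave that group unchanged. Suppose that a covector $\eta$, with only moving components, annihilates all the resulting vectors $\xi(\theta_0)$. Put $p(t)=\Phi(\theta_0,t)^*\eta$ on $[0,\theta_0]$ and $p=0$ elsewhere. Then \eqref{eq:annihilate} holds. For $0<t<\theta_0$, a moving sample $(c,t)$ is related to no other sample with time in $[0,\theta_0]$. So Lemma~\ref{lem:adjoint} gives $p_c(t)=0$, and letting $t\to\theta_0$ gives $\eta=0$. This proves the claim.

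There are countably many systems \eqref{eq:period}. By Lemma~\ref{lem:sard}, for generic $w$ the point $x(0)$ is therefore an isolated solution of \eqref{eq:period} with $v=w$. This is absurd, because every $x(s)$ is a solution and $\dot x(0)\ne0$.
\end{proof}

\section{The converse theorem}\label{sec:converse}

\subsection{Proof of the Main Theorem}
\begin{lemma}\label{lem:forest}
Let $h$ be a $k$-dimensional observable and $\mathcal F$ a forest with $m$ edges. Attach to each vertex $\nu$ a phase space $M_\nu$ on which $h$ is defined. Then the set of $(u_\nu)\in\prod M_\nu$ such that $h(u_\nu)=h(u_{\nu'})$ for every edge $\nu\nu'$ is a countable union of submanifolds of codimension at least $mk$.
\end{lemma}
\begin{proof}
We may assume that $\mathcal F$ is a tree, so that all $m+1$ values $h(u_\nu)$ are equal. Where all the $u_\nu$ are regular points, the set is a fiber product of submersions and has codimension $mk$. Elsewhere the common value is one of countably many critical values. We have $\dim M_\nu\ge k$, since otherwise every point would be critical. So each fiber of $h$ is a countable union of submanifolds of codimension at least $k$, and this part has codimension at least $(m+1)k$.
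\end{proof}

\begin{proof}[Proof of the Main Theorem]
Clearly (2) implies (1). For the converse we may take $t_1=0$. Let $w\in\cG_0$ satisfy Proposition~\ref{prop:period} for every positive $\theta$ in the group generated by the $t_i$. Let it also satisfy Lemma~\ref{lem:equil} and Theorem~\ref{thm:gp} for the countably many choices of data that occur below. Such $w$ form a generic set. Suppose that (1) holds, but that the classes $\alpha$ of $(a,x(0))$ and $\beta$ of $(b,x(0))$ are different.

Assume first that $a$ and $b$ both rest. Restrict to the nodes upstream of $a$ or $b$, and pass to the reduced quotient of Lemma~\ref{lem:related}(2). We obtain an equilibrium $y$ of a network in which $a\neq b$. Its coordinates are distinct, by Proposition~\ref{prop:interval}(1). Since $h(y_a)=h(y_b)$, it lies on one of countably many submanifolds of positive codimension. This contradicts Lemma~\ref{lem:equil}, with $S$ the set of all nodes.

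So we may assume that $a$ moves. Form a graph $\mathcal F$ whose vertices are the distinct classes among the $\alpha\cdot t_i$ and $\beta\cdot t_i$, with an edge from $\alpha\cdot t_i$ to $\beta\cdot t_i$ for each $i$. We claim that $\mathcal F$ is a forest. The classes $\alpha\cdot t_i$ are distinct by Proposition~\ref{prop:period}. If $b$ rests, then $\mathcal F$ is a star. If $b$ moves, the classes $\beta\cdot t_i$ are distinct as well, so any cycle is directed. A cycle thus gives indices $i_1,\dots,i_l,i_{l+1}=i_1$ with $\beta\cdot t_{i_j}=\alpha\cdot t_{i_{j+1}}$, that is,
\[
\beta=\alpha\cdot\theta_j,\qquad\theta_j=t_{i_{j+1}}-t_{i_j}.
\]
By Proposition~\ref{prop:period} the $\theta_j$ are all equal. Their sum is zero, so $\beta=\alpha$, contrary to assumption. This proves the claim.

For each vertex of $\mathcal F$ choose one sample $(a,t_i)$ or $(b,t_i)$ representing it. The chosen samples are pairwise unrelated. Related samples have equal values, so by (1) the values of the chosen samples lie in the set described in Lemma~\ref{lem:forest}. That set is a countable union of submanifolds of codimension at least $mk>\dim\PP\Gamma$. By Theorem~\ref{thm:gp} the sampling map cannot meet any of them at such a point. Hence $\alpha=\beta$, which is (2).
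\end{proof}

\begin{corollary}\label{cor:takens}
Fix $t_1<\dots<t_m$ and a $k$-dimensional observable $h$. For generic $w$ the following holds. Let $x,y$ be solutions on networks $\Gamma,\Gamma'$ with $\dim\PP\Gamma+\dim\PP\Gamma'<mk$, and let $a\in\Gamma_0$ and $b\in\Gamma'_0$ be observed. Then $h(x_a(t_i))=h(y_b(t_i))$ for all $i$ if and only if $(a,x(t_1))\approx(b,y(t_1))$. If both pointed states are minimal, this means that an isomorphism $\varphi\colon\Gamma\to\Gamma'$ satisfies $\varphi(a)=b$ and $x=\PP\varphi\circ y$.
\end{corollary}
\begin{proof}
Apply the Main Theorem to $\Gamma\sqcup\Gamma'$ and use \ref{flow}.
\end{proof}

\subsection{The number of samples is optimal}
\begin{proposition}\label{prop:sharp}
Let $a\neq b$ be observed nodes of $\Gamma$ such that every node is upstream of $a$ or $b$. Assume that $k$ divides each $\dim M_c$, and that $h$ takes the same value at two distinct regular points $u\in M_a$, $u'\in M_b$. If $mk\le\dim\PP\Gamma$, then for any $t_1<\dots<t_m$ the implication \textup{(1)$\Rightarrow$(2)} of the Main Theorem fails for a nonempty open set of $w$.
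\end{proposition}

The two assumptions on $k$ and $h$ hold automatically when $h$ is a Morse function on a closed manifold $M_a=M_b$.

\begin{proof}
We adapt a standard construction from structural control theory \cite{Lin}. Take $t_1=0$. Choose a state $y$ with distinct coordinates such that $y_a=u$ and $y_b=u'$. Choose charts centered at the points $y_c$ and at $h(u)$. Split the coordinates of each node into blocks of size $k$, arranging that the first blocks of $a$ and $b$ are given by $h$. There are $n\geq m$ blocks in all.

Make the blocks into a forest whose two roots are the first blocks of $a$ and $b$. Within a node, each block points to the preceding one. The first block of a node $c\ne a,b$ points to the first block of the next node on a shortest path from $c$ to $\{a,b\}$. Let $A$ be an $n\times n$ matrix with distinct real diagonal entries $\lambda_j$, with $A_{ij}=1$ if $j$ points to $i$, and with zeros elsewhere.

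The points $z_c(y)$ are pairwise inequivalent, and their stabilizers only permute edges with a common source. Averaging over such edges and using \ref{bump}, we find $w$ for which $y$ is an equilibrium with linearization $A\otimes\mathrm{id}_{\R^k}$.

The eigenvector $v_j$ of $A$ with eigenvalue $\lambda_j$ is supported on the path from $j$ to its root, and is nonzero at that root. So $\ell(v_j)\ne0$, where $\ell$ is the difference of the two root coordinates. Consider the map
\[
x(0)\longmapsto\bigl(h(x_a(t_i))-h(x_b(t_i))\bigr)_{i=1}^m .
\]
It vanishes at $y$, and in the eigenbasis its derivative there is $\bigl(e^{\lambda_jt_i}\ell(v_j)\bigr)_{ij}\otimes\mathrm{id}_{\R^k}$. This is onto, since a nontrivial combination of $m$ real exponentials has fewer than $m$ real zeros. Hence for all nearby $w$ the map has a zero near $y$. At that zero (1) holds, while $x_a(0)\ne x_b(0)$.
\end{proof}

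\subsection{Maps of dynamical systems}
Not every map of dynamical systems comes from an \'etale map, as the time-one map of a flow shows. The next theorem identifies those that do.

\begin{theorem}\label{thm:maps}
Let $U\subset\PP\Gamma'$ be nonempty, open and connected, and let $f\colon U\to\PP\Gamma$ be smooth.
\begin{enumerate}
\item The map $f$ intertwines $X^w_{\Gamma'}$ and $X^w_\Gamma$ for all $w$ if and only if $f=\PP\varphi|_U$ for an \'etale map $\varphi\colon\Gamma\to\Gamma'$.
\item For each observable $h$ there is a generic set $\cG$, independent of $\Gamma,\Gamma',U$ and $f$, with the following property. Suppose that every node of $\Gamma$ is upstream of $a$, and that $h(f(y)_a)=h(y_b)$ on $U$ for some node $b$ of $\Gamma'$. If $f$ intertwines $X^w_{\Gamma'}$ and $X^w_\Gamma$ for a single $w\in\cG$, then $f=\PP\varphi|_U$ for an \'etale map $\varphi$.
\end{enumerate}
\end{theorem}
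\begin{proof}
The ``if'' in (1) is the theorem of DeVille and Lerman. For the rest, we first show that for all $y\in U$ and $c\in\Gamma_0$ the point $z_c(f(y))$ is equivalent to some $z_{c'}(y)$. If this failed in case (1), we could choose $w$ vanishing at all the $z_{c'}(y)$ but not at $z_c(f(y))$. Then $f$ would send an equilibrium to a point that is not one. In case (2), let $\cG$ be the intersection of the generic sets of Corollary~\ref{cor:takens} over all finite sets of rational times. Sampling a short arc of the solution through $y$ gives $(a,f(y))\approx(b,y)$. So every node of $\Gamma$ is related to a node of $\Gamma'$, and the assertion follows.

Suppose now that $y$ has distinct coordinates. Then the node $c'=\varphi_y(c)$ is unique, and $f(y)_c=y_{\varphi_y(c)}$. An isomorphism $I(c)\to I(\varphi_y(c))$ that preserves values must send an edge with source $d$ to an edge with source $\varphi_y(d)$. Thus $\varphi_y$ extends to an \'etale map.

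Such $y$ are dense. So for fixed $c$ the finitely many closed sets $\{y\in U\mid f(y)_c=y_{c'}\}$ cover $U$, and so do the closures of their interiors. On the closure with index $c'$, the component $f_c$ has the same derivative as the projection to $M_{c'}$. Different projections have derivatives with different kernels, so these closures are disjoint. Since $U$ is connected, one of them is all of $U$. Hence $\varphi_y$ is independent of $y$ on nodes, and $f=\PP\varphi_y|_U$.
\end{proof}

\section{Derivatives in place of samples}\label{sec:jets}

\subsection{The order of contact}
We now ask what happens when the sampling times collide.

\begin{theorem}\label{thm:jets}\mbox{}
\begin{enumerate}
\item For generic $w$ the following holds on every network $\Gamma$. If $x$ is a solution and $x_a,x_b$ have the same $K$-jet at some instant, where $K=(2N)^{4N}$ and $N=\dim\PP\Gamma$, then $a$ and $b$ are related. In particular, the instants at which two unrelated nodes agree are isolated.
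\item For every $L\geq1$ there are a network with $N=5L+2$ one-dimensional nodes, a state, and two nodes unrelated in that state, whose trajectories have the same $(3\cdot2^L-3)$-jet for every $w$.
\end{enumerate}
\end{theorem}

The mechanism in (2) is a repeated cancellation of first order terms. Davidson and Dym \cite{DD} found the same mechanism in message passing neural networks.

\begin{proof}[Proof of Theorem~\ref{thm:jets}(2)]
Use one color of nodes, with phase space $\R$, and one color of edges. Let $a_0$ have no inputs and let $b_0$ have one loop. For $0\le j<L$ add five nodes, with the following pairs of inputs:
\[
u_j\leftarrow(a_j,a_j),\quad u_j'\leftarrow(b_j,b_j),\quad v_j\leftarrow(a_j,b_j),\quad a_{j+1}\leftarrow(u_j,u_j'),\quad b_{j+1}\leftarrow(v_j,v_j).
\]
Start every node at $0$. The nodes $a_0,b_0$ are unrelated. If $a_j,b_j$ are unrelated, then so are $u_j,v_j$, and hence so are $a_{j+1},b_{j+1}$.

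We use the name of a node for its trajectory and drop the index $j$. The nodes with two inputs share a module $f(p,q;x)$ that is symmetric in $p,q$. The symmetry gives
\[
f(p,q;x)=f\bigl(\tfrac{p+q}2,\tfrac{p+q}2;x\bigr)+O(|p-q|^2).
\]
Suppose that $a-b=O(t^r)$. Put $\mu=(a+b)/2$ and $\bar u=(u+u')/2$. Gronwall's inequality gives $u-u'=O(t^{r+1})$. By Taylor's formula at the midpoint and by the last display,
\[
\dot{\bar u}=f(\mu,\mu;\bar u)+O(t^{2r}),\qquad\dot v=f(\mu,\mu;v)+O(t^{2r}).
\]
So $\bar u-v=O(t^{2r+1})$. It follows that $f(u,u';x)=f(v,v;x)+O(t^{2r+1})$, and therefore $a_{j+1}-b_{j+1}=O(t^{2r+2})$. Starting from $r=1$, we get $a_L-b_L=O(t^{3\cdot2^L-2})$.
\end{proof}

\subsection{The upper bound}
We use the following multiplicity estimate.

\begin{theorem}[Binyamini \cite{Bi}]\label{thm:bin}
Let $\xi$ be a polynomial vector field of degree at most $\delta$ on $\C^N$ with $\xi(0)\ne0$. If a polynomial of degree $d$ does not vanish identically on the trajectory through $0$, then its order of vanishing at $0$ along that trajectory is at most $2^{N+1}(d+(N-1)\delta)^N$.
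\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:jets}(1)]
Fix $\Gamma$, a pattern $P$, and nodes $a,b$ in one class of $P$ that are unrelated in the states with pattern $P$. There are countably many such choices. We have $N\geq2$. Put $\delta=5N^3$, so that $\delta\le K$ and $2^{N+1}(1+(N-1)\delta)^N\le K$.

\smallskip\noindent\textbf{Step 1: reduction to a dimension count.}
Cover the manifold of states with pattern $P$ by countably many products of charts, with one chart for each class. Given $y$ in such a product, translate the charts so that $y$ becomes the origin.

Let $\Gamma^P$ be $\Gamma$ with new colors. A node is colored by its class, and an edge by its old color together with the classes of its ends. The phase space of a node is now its coordinate space. Two nodes have isomorphic input trees in $\Gamma^P$ exactly when $z_c(y)\simeq z_{c'}(y)$, and the automorphism group of such a tree is the stabilizer of $z_c(y)$. Hence the Taylor polynomials of degree $K$ of $w$ at the points $z_c(y)$ form a virtual vector field $j(w,y)$ for $\Gamma^P$. Write $W_d$ for the space of complex polynomial virtual vector fields of degree at most $d$ for $\Gamma^P$. By \ref{bump}, the map $j(\cdot,y)$ sends $\Vc$ onto the real points of $W_K$.

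Let $Z\subset W_K$ be the algebraic set of those $v$ whose solution through the origin satisfies $x_a-x_b=O(t^{K+1})$. Let $\Omega\subset W_K$ be the set of those $v$ for which, at the origin, any two resting nodes in a common class of $P$ are related. This set is Zariski open, and membership in it depends only on the constant term of $v$. If $w\in\cG_0$ and the solution through $y$ violates the theorem at $a,b$, then $j(w,y)\in Z\cap\Omega$ by Proposition~\ref{prop:interval}(1).

It now suffices to show that $Z\cap\Omega$ has codimension greater than $N$. Its real points then form a finite union of submanifolds of codimension greater than $N$, and Lemma~\ref{lem:sard} applies to $j$.

\smallskip\noindent\textbf{Step 2: reduction to degree $\delta$.}
Let $Z'$ be an irreducible component of $Z$ that meets $\Omega$. Replacing $v$ by $v(\lambda\,\cdot)$, with $\lambda\in\C^*$, replaces the solution by $\lambda^{-1}x(\lambda t)$. This action preserves $Z$, and hence $Z'$ because $\C^*$ is connected. Letting $\lambda\to0$, we see that $Z'\cap\Omega$ contains a constant $v_0$. Let $Z''$ be an irreducible component of $Z'\cap W_\delta$ through $v_0$. Since $W_\delta$ is a linear subspace,
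\[
\operatorname{codim}_{W_K}Z'\ \ge\ \operatorname{codim}_{W_\delta}Z''.
\]
For $v\in\Omega$ the origin is not an equilibrium, since otherwise $a$ and $b$ would rest and so be related. By Theorem~\ref{thm:bin}, every $v$ in the nonempty open subset $Z''\cap\Omega$ of $Z''$ therefore has $x_a\equiv x_b$.

So it is enough to prove the following. The set of $v\in W_\delta\cap\Omega$ with $x_a\equiv x_b$ is covered by countably many holomorphic images of manifolds of dimension at most $\dim W_\delta-N-1$.

\smallskip\noindent\textbf{Step 3: polynomial perturbations.}
Take such a $v$ and its holomorphic solution $x$. Away from a discrete set of times the pattern of $x(t)$ is a fixed partition $P'$ that refines $P$ and has $a,b$ in one class. It is not a bisimulation, for otherwise $a$ and $b$ would be related at the origin. Lemma~\ref{lem:nodefect} and the construction \ref{aux} apply verbatim to holomorphic solutions. Since $v\in\Omega$, there is a defect at some node $c$. Let $\cR$ and $Y^v$ be as in \ref{aux}. Choose $t_0$ at which the pattern is $P'$ and $z_c\circ x$ has nonzero derivative, and put $y_0=x(t_0)$.

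For $(v',y)\in W_\delta\times\Delta_{P'}$, let $y(t)$ be the integral curve of $Y^{v'}$ through $y$. Let $\Psi(v',y)\in\C^{2N+1}$ list the Taylor coefficients of orders $0,\dots,2N$ of the first coordinate of
\[
v'(z_c(y(t)))-Y^{v'}(y(t))_c .
\]
Only finitely many polynomial maps $\Psi$ arise in this way, and $\Psi(v,y_0)=0$ by \eqref{eq:defect}. We will show that $\Psi$ is a submersion at $(v,y_0)$. The submersive zeros of $\Psi$ form a manifold of dimension at most $\dim W_\delta+N-(2N+1)$, so this will complete the proof.

Let $\tau$ be the input tree of $c$. Consider invariant polynomials on $Q_\tau$ of the form
\[
q=q_0(\text{root})+\sum_{\text{leaves }e}q_{\mathrm{color}(e)}(e),
\]
where each summand has degree at most $2N$. The nodes take at most $N$ values in $y_0$, so the $1$-jets of the summands at these values can be prescribed arbitrarily. If $r\in\cR$ has input tree $\tau$, then by \eqref{eq:defect} the points $z_r(y_0)$ and $z_c(y_0)$ differ either at the root or in the multiset of values on the leaves of some color. So some $q$ separates them. Also, nodes with the same value at $t_0$ have the same velocity, so some $q$ makes the derivative of $q(z_c(x(t)))$ at $t_0$ nonzero. A generic linear combination $q$ has all these properties at once.

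By Hermite interpolation at no more than $N$ points, there is a polynomial $\psi$ in one variable, of degree less than $N(2N+1)$, that vanishes to order $2N+1$ at these values $q(z_r(y_0))$ and has any prescribed $2N$-jet at $q(z_c(y_0))$. Let $g$ be $\psi\circ q$ times the first coordinate vector on $Q_\tau$, and zero on the other trees. Its degree is at most $2N^2(2N+1)\le\delta$.

Adding $g$ to $v$ does not change the $2N$-jet of $Y^v$ at $y_0$. Therefore it changes $\Psi$ by exactly the $2N$-jet of $\psi(q(z_c(x(t))))$ at $t_0$. That jet is arbitrary, so $\Psi$ is a submersion at $(v,y_0)$.
\end{proof}

\begin{remark}
Let $K(N)$ be the least order of contact that implies relatedness for generic $w$ on all networks of dimension at most $N$. Theorem~\ref{thm:jets} places $\log K(N)$ between constant multiples of $N$ and of $N\log N$. We do not know whether $K(N)$ is bounded by an exponential in $N$.
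\end{remark}

\begin{thebibliography}{99}
\bibitem{Ae} D.~Aeyels, Generic observability of differentiable systems, \emph{SIAM J. Control Optim.} 19 (1981), 595--603.
\bibitem{Bi} G.~Binyamini, Multiplicity estimates: a Morse-theoretic approach, \emph{Duke Math. J.} 165 (2016), 95--128. The estimate is restated in the form used here in \S3 of arXiv:1407.1183.
\bibitem{BV} P.~Boldi and S.~Vigna, Fibrations of graphs, \emph{Discrete Math.} 243 (2002), 21--66.
\bibitem{DD} Y.~Davidson and N.~Dym, On the H\"older stability of multiset and graph neural networks, arXiv:2406.06984.
\bibitem{DL1} R.~E.~L. DeVille and E.~Lerman, Dynamics on networks I. Combinatorial categories of modular continuous-time systems, arXiv:1008.5359.
\bibitem{DL2} L.~DeVille and E.~Lerman, Modular dynamical systems on networks, \emph{J. Eur. Math. Soc.} 17 (2015), 2977--3013; arXiv:1303.3907.
\bibitem{GRW} M.~Golubitsky, D.~Romano and Y.~Wang, Network periodic solutions: patterns of phase-shift synchrony, \emph{Nonlinearity} 25 (2012), 1045--1074.
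\bibitem{GST} M.~Golubitsky, I.~Stewart and A.~T\"or\"ok, Patterns of synchrony in coupled cell networks with multiple arrows, \emph{SIAM J. Appl. Dyn. Syst.} 4 (2005), 78--100.
\bibitem{HSY} B.~Hunt, T.~Sauer and J.~Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \emph{Bull. Amer. Math. Soc.} 27 (1992), 217--238.
\bibitem{Jo} R.~Joly, Observation and inverse problems in coupled cell networks, \emph{Nonlinearity} 25 (2012), 657--676; arXiv:1103.1720.
\bibitem{JP} R.~Joly and M.~Percie du Sert, Generic balanced synchrony patterns in network dynamics, \emph{Port. Math.}, ems.press/journals/pm/articles/14299865.
\bibitem{Lin} C.-T. Lin, Structural controllability, \emph{IEEE Trans. Automat. Control} 19 (1974), 201--208.
\bibitem{NRS} E.~Nijholt, B.~Rink and J.~Sanders, Graph fibrations and symmetries of network dynamics, \emph{J. Differential Equations} 261 (2016), 4861--4896.
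\bibitem{St} I.~Stewart, Overdetermined ODEs and rigid periodic states in network dynamics, \emph{Port. Math.} 79 (2022), 85--161.
\bibitem{Ta} F.~Takens, Detecting strange attractors in turbulence, in \emph{Dynamical Systems and Turbulence, Warwick 1980}, Lecture Notes in Math. 898, Springer, 1981, 366--381.
\end{thebibliography}
\end{document}
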